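# Tiling the plane with equilateral triangles of pairwise different sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a locally finite tiling of the plane by pairwise noncongruent equilateral triangles, answering a question of Pach and Tardos and of Richter and Wirth. We also determine the polynomial growth rates of locally finite tilings by equilateral triangles in which no two tiles share a side. The number of tiles within distance $R$ of the origin is either asymptotic to $CR^{2+2\kappa/3}$, for a combinatorially defined integer $\kappa\ge0$, or grows faster than every power of $R$. The least possible exponent is $8/3$ for nonperiodic tilings and $10/3$ for tilings with pairwise different sizes.

## 1. Introduction

All tiles in this paper are equilateral triangles. A tiling is *perfect* if no two tiles are congruent, and *unilateral* if no two tiles share a full side. It is *locally finite* if every bounded set meets finitely many tiles. Perfect tilings are unilateral. We write $N(R)$ for the number of tiles meeting the disc of radius $R$ about the origin.

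Whether the plane has a perfect tiling is asked in [GS, Exercise 2.4.10] and [CFG, Section C11]. The following was known.

- No triangle (Tutte [T]), and no convex polygon (Buchman [Bu], Tuza [Tz]), has a nontrivial finite perfect tiling.
- A perfect tiling of the plane has no smallest tile (Scherer [S]).
- If tiles may accumulate, perfect tilings exist for the punctured plane (Klaaßen [Kl]) and for the plane (Richter [R]).
- A unilateral tiling of the plane whose side lengths are bounded below is periodic, with at most three sizes (Pach and Tardos [PT], Richter and Wirth [RW]).

The locally finite case is left open in [PT] and in [RW, Problem 3]. We settle it for the plane.

**Theorem 1.** *The plane has a locally finite perfect tiling by equilateral triangles.*

The side lengths in our example are explicit algebraic numbers, given by (6) and (8) below.

Our second result shows that this example has the slowest possible order of growth, and gives a sharp form of the theorem of [PT, RW]. To state it, consider a locally finite tiling of the plane. All sides are parallel to three directions. Fix one of them. At a vertex of the tiling, either three corners meet on the side of a fourth tile, or six corners meet.

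Take the maximal straight pieces of the union of the tile boundaries. At each sixfold vertex, cut the two pieces that do not have the fixed direction. Call the resulting pieces *segments*. Let $k_v\le\infty$ be the number of tile sides on the segment $v$. In a unilateral tiling $k_v\geq3$ for every $v$, and we define the *defect*
$$\kappa=\sum_v(k_v-3)\in\{0,1,2,\dots,\infty\}.$$

**Theorem 2.** *Consider a locally finite unilateral tiling of the plane with defect $\kappa$.*

*(a) If $\kappa<\infty$, then $N(R)\sim CR^{2+2\kappa/3}$ for some $C>0$. If $\kappa=\infty$, then $\log N(R)/\log R\to\infty$.*

*(b) If $\kappa=0$, the tiling is periodic, with at most three sizes. If $\kappa=1$, it is centrally symmetric.*

*(c) Every finite value of $\kappa$ occurs.*

Periodic and centrally symmetric tilings are not perfect, and our perfect tiling has $N(R)\sim CR^{10/3}$. Hence:

**Corollary 3.** *A nonperiodic, locally finite, unilateral tiling of the plane has $N(R)\ge cR^{8/3}$ for some $c>0$. A locally finite perfect tiling has $N(R)\ge cR^{10/3}$. Both orders of growth are attained.*

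A lower bound on the side lengths gives $N(R)=O(R^2)$. So the hypothesis of [PT] can be weakened to $N(R)=o(R^{8/3})$, but not to $O(R^{8/3})$. We do not treat proper convex subsets of the plane, about which [RW] also ask.

**Method and credits.** Our tiling is a discrete version of the conformal map $z^{3/5}$ from a cone of angle $10\pi/3$ to the plane. A degree argument shows that it is a tiling, and a $5$-adic argument shows that its sizes differ.

Encoding dissections by linear equations on a three-coloured triangulation goes back to Tutte [T]; see also [DHK]. The equation is the triangle equation of Dynnikov and Novikov [DN]. Integrals of discrete exponentials are used as in [Ke] and [BMS]. The proof of Theorem 2(a) borrows the length–area and compactness strategy of circle packing [RS].

Sections 2–4 prove Theorem 1, and Sections 5–7 prove Theorem 2.

## 2. The triangle equation

Let $\omega=e^{2\pi i/3}$. Coordinates of $m=(m_0,m_1,m_2)\in\mathbb Z^3$ are indexed modulo $3$. Let $e_j$ be the unit vectors and $\mathbf 1=(1,1,1)$. Put
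$$\operatorname{wt}(m)=m_0+m_1+m_2,\qquad z(m)=\sum_j m_j\omega^j,\qquad \chi(m)=\omega^{m_1+2m_2}.$$
Since $\chi(\mathbf 1)=1$, we may regard $\chi$ as a function of $z\in\mathbb Z[\omega]$. It satisfies $\chi(z+\omega^j)=\omega^j\chi(z)$. If $z(m)=re^{i\theta}$, then
$$3m_j=\operatorname{wt}(m)+2r\cos(\theta-2\pi j/3).\tag{1}$$

The points of weight $0$ are the vertices of a triangular lattice $\Lambda$ with edge length $\sqrt3$. A point $z$ of weight $1$ is the centre of a *white* face, with vertices $z-\omega^j$. A point $z$ of weight $-1$ is the centre of a *black* face, with vertices $z+\omega^j$. The *colour* of a vertex $v$ is $\chi(v)$. Every face has one vertex of each colour, and rotation by $2\pi/3$ about a vertex preserves all vertex and face colours.

A *coloured surface* is a topological plane $\Sigma$ glued from copies of these faces, white to black, matching vertex colours. It inherits an orientation from $\Lambda$. We write $2k_v$ for the degree of $v$ and assume $k_v\ge3$. Away from the vertices with $k_v>3$, the surface is locally a copy of $\Lambda$.

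The main example is the cone $\Sigma_k$ of angle $2\pi k/3$. Its points other than the apex are pairs $(z,\theta)$ with $z=|z|e^{i\theta}\neq0$, modulo $(z,\theta)\sim(\omega^kz,\theta+2\pi k/3)$. Its triangulation is pulled back from $\Lambda$.

A function $\psi$ on the vertices of $\Sigma$ is a *solution* if it sums to zero on every black face. Write $h(W)$ for its sum on a white face $W$. Lay out $W$ and its three neighbours in $\Lambda$, with $W$ centred at $z$. The black face opposite $v_j=z-\omega^j$ has centre $z+\omega^j$. Its third vertex $v_j+3\omega^j$ has the colour of $v_j$, and
$$\psi(v_j+3\omega^j)=\psi(v_j)-h(W).\tag{2}$$

**The realization map.** A real solution assigns to each vertex the line
$$L_v=\{p\in\mathbb C:\operatorname{Re}(\chi(v)p)=\psi(v)\}.$$
The three lines of a black face meet at the point $\frac23\sum_v\overline{\chi(v)}\psi(v)$. Let $f$ send the centre of the face to this point.

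The three black centres around a white face $W$ span a triangle $\widehat W$. Extend $f$ affinely to it. The rest of $\Sigma$ consists of one $k_v$-gon around each vertex $v$. Let $f(v)$ be the mean of $f$ over the corners of this polygon, and extend $f$ affinely to the triangles joining $v$ to its sides. This defines a continuous map $f:\Sigma\to\mathbb C$ that sends the polygon around $v$ into $L_v$. Adding $\operatorname{Re}(\chi p)$ to $\psi$ adds the constant $p$ to $f$.

By (2),
$$f(z+\omega^j)=\text{const}-\tfrac23h(W)\overline{\chi(z)}\,\omega^j.$$
So $f(\widehat W)$ is an equilateral triangle of side $2|h(W)|/\sqrt3$. On $\widehat W$, the map $f$ is constant or an orientation-preserving similarity, *whatever the sign of $h(W)$*. This gives the first of two principles.

**Degree principle.** For a closed disc $U\subset\Sigma$ and almost every $p$, the winding number of $f(\partial U)$ about $p$ equals the number of preimages of $p$ in $U$.

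Each edge at a vertex $v$ lies in one white and one black face. So the values of $h$ on the white faces at $v$ sum to zero. By (2), $\psi(v)$ is the mean of $\psi$ at $k_v$ vertices of the same colour. In $\Lambda$ this reads
$$\psi(v)=\tfrac13\sum_j\psi(v+3\omega^j).\tag{3}$$

**Maximum principle.** Let $B(x,t+3)$ be a closed disc in a flat region, or a disc about the apex of $\Sigma_k$. On the vertices of one colour in this disc, $|\psi|$ attains its maximum outside $B(x,t)$.

Indeed, take a maximizer farthest from $x$. If it were in $B(x,t)$, all the vertices in its mean would be maximizers, and one of them is farther from $x$.

## 3. A discrete power function

Fix $k\ge4$, and put $\alpha=3/k$ and $\zeta=e^{2\pi i/k}$. The function $z^\alpha=|z|^\alpha e^{i\alpha\theta}$ is a homeomorphism $\Sigma_k\to\mathbb C$. Let
$$E_m(w)=\prod_{j=0}^2(1-\omega^jw)^{m_j}.$$
For a vertex $v=(z(m),\theta)$ with $\operatorname{wt}(m)=0$, define
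$$\Psi(v)=\frac{\chi(m)}{\Gamma(-\alpha)}\int_{\arg w=-\vartheta}\bigl(E_m(w)-1\bigr)\,w^{-\alpha}\,\frac{dw}{w},\qquad|\vartheta-\theta|<\frac\pi2.\tag{4}$$
The ray runs from $0$ to $\infty$, and on it $w^{-\alpha}=|w|^{-\alpha}e^{i\alpha\vartheta}$.

By (1), none of these rays contains a pole. Also $E_m(0)=1$, $E_m$ is bounded at infinity, and $0<\alpha<1$. So the integral converges and is independent of $\vartheta$. At the apex set $\Psi=0$, which is (4) with $m=0$ and any $\vartheta$.

Rotating $v$ by $2\pi/3$ replaces $E_m(w)$ by $E_m(\omega w)$, and so multiplies (4) by $\zeta$. Since $\zeta^k=1$, the function $\Psi$ is well defined on $\Sigma_k$.

**Lemma 4.** *$\Psi$ is a solution, and $\Psi(v)=\chi(v)z^\alpha(1+o(1))$ as $v=(z,\theta)\to\infty$.*

*Proof.* The vertices of a face are at distance $1$ from its centre, and every vertex other than the apex has $|z|\ge\sqrt3$. So the polar angle of the centre can serve as $\vartheta$ for all three vertices. A black face has vertices $n+e_j$ with $\operatorname{wt}(n)=-1$, and
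$$\sum_j\chi(n+e_j)(E_{n+e_j}-1)=\chi(n)\sum_j\omega^j\bigl((1-\omega^jw)E_n-1\bigr)=0.$$
Thus $\Psi$ is a solution.

For the asymptotics take $\vartheta=\theta$ and substitute $w=u/z$:
$$\Psi(v)=\frac{\chi(v)z^\alpha}{\Gamma(-\alpha)}\int_0^\infty\bigl(E_m(u/z)-1\bigr)u^{-\alpha-1}\,du.$$
Since $\operatorname{wt}(m)=0$, for $s>0$ we have
$$\log|E_m(se^{-i\theta})|=\frac12\sum_jm_j\log\Bigl(1-\frac{2s}{1+s^2}\cos\bigl(\theta-\tfrac{2\pi j}3\bigr)\Bigr).$$
By (1), every term is nonpositive, so $|E_m(u/z)|\le1$. Moreover $\log E_m(u/z)=-u+O(u^2/|z|)$ for $u\le|z|/2$. Hence $|E_m(u/z)-1|\le C\min(u,1)$ uniformly. By dominated convergence, the integral tends to
$$\int_0^\infty(e^{-u}-1)u^{-\alpha-1}du=\Gamma(-\alpha).\qquad\square$$

**Proposition 5.** *Let $\lambda\in\mathbb C\setminus\{0\}$, and let $f$ be the realization map of $\operatorname{Re}(\lambda\Psi)$. The nondegenerate triangles $f(\widehat W)$ form a locally finite tiling $\mathcal T_{k,\lambda}$ of the plane. If none is degenerate, then $N(R)\sim CR^{2k/3}$.*

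*Proof.* Lemma 4 and the identity $\frac23\sum_{c^3=1}\bar c\operatorname{Re}(cp)=p$ give $f=\lambda z^\alpha(1+o(1))$. Hence the family of triangles is locally finite, and the image of a large circle about the apex winds once around any given point.

By the degree principle, almost every point lies in exactly one triangle. So the triangles have disjoint interiors. Their union is closed and dense, hence is the plane. The asymptotics of $N(R)$ follow by counting the white faces with $|\lambda||z|^\alpha\le(1+o(1))R$. $\square$

## 4. The sizes are different

Define
$$G(t)=\Bigl(\frac{1-\omega t}{1-\omega^2t}\Bigr)^\alpha=\sum_{d\ge0}c_dt^d,\qquad c_0=1,$$
and, for integers $d\ge0$ and $b$,
$$A(d,b)=[t^d]\,(1+t)^bG(t)=\sum_{s=0}^d\binom bs c_{d-s}\in\mathbb Q(\omega).$$

Let $W$ be a white face with centre $(z(m),\theta)$, where $\operatorname{wt}(m)=1$. Put
$$J=\{j\in\mathbb Z:\ \theta<2\pi j/3<\theta+2\pi,\ m_j\le0\}.$$
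By (1), $m_j\le0$ forces $\cos(\theta-2\pi j/3)<0$. Thus
$$\theta+\pi/2<2\pi j/3<\theta+3\pi/2\qquad(j\in J).\tag{5}$$
So $J$ consists of one integer or two consecutive integers, one for each nonpositive coordinate of $m$. Set
$$S(W)=\sum_{j\in J}(-1)^{m_{j+1}}\,\zeta^j\,A(-m_j,\;m_{j+1}-1).\tag{6}$$

**Lemma 6.** *The sum of $\Psi$ over the vertices of $W$ is $\gamma_kS(W)$, where $\gamma_k\ne0$ depends only on $k$.*

*Proof.* Put $n=m-\mathbf 1$, so that $\operatorname{wt}(n)=-2$. The vertices of $W$ are $m-e_j$, and
$$\sum_j\frac{\omega^{-j}}{1-\omega^jw}=\frac{3w}{1-w^3}.$$
So the sum in question is $3I/\Gamma(-\alpha)$, where
$$I=\int_{\arg w=-\theta}\chi(n)E_n(w)\,w^{-\alpha}\,dw.$$
Turning the ray to $\arg w=-\theta-2\pi$ multiplies $I$ by $e^{2\pi i\alpha}\neq1$. Hence $(e^{2\pi i\alpha}-1)I$ equals $2\pi i$ times the sum of the residues crossed. The poles crossed are at $w=\omega^{-j}$, with argument $-2\pi j/3$, for $j\in J$.

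Near such a pole put $w=\omega^{-j}u$ and $x_s=\omega^s(1-\omega^su)$. As $\operatorname{wt}(n)=-2$, the differential becomes
$$\zeta^j\,x_0^{n_j}x_1^{n_{j+1}}x_2^{n_{j+2}}\,u^{-\alpha}\,du.$$
Now substitute $t=x_0/x_2$. Then
$$\frac{x_1}{x_2}=-1-t,\qquad u=\frac{1-\omega^2t}{1-\omega t},\qquad \frac{du}{x_2^2}=\frac{dt}{\omega-\omega^2}.$$
The differential is therefore
$$\frac{\zeta^j}{\omega-\omega^2}\,t^{m_j-1}(-1-t)^{m_{j+1}-1}G(t)\,dt.$$
Its residue at $t=0$ is the $j$th term of (6) divided by $\omega^2-\omega$. $\square$

Put $\beta=\alpha(\omega^2-\omega)$. Since $\beta^2=-27/k^2$ is not an integer, there is a prime $\ell$ such that $\nu(\beta)<0$, where $\nu$ extends the $\ell$-adic valuation to $\overline{\mathbb Q}$. For $k=5$ we have $\ell=5$ and $\nu(\beta)=-1$.

**Lemma 7.** *(i) We have $c_d\ne0$, $\nu(c_{d+1})\le\nu(c_d)+\nu(\beta)$ and $\nu\bigl(A(d,b)/c_d-1\bigr)>0$. In particular $A(d,b)\neq0$, and its valuation determines $d$.*

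*(ii) Let $k=5$. If $A(d,b)=\pm A(d',b')$, then $d=d'$, and either $d=0$ or $b=b'$.*

*Proof.* (i) Logarithmic differentiation gives $(1+t+t^2)G'=\beta G$. So $c_1=\beta$ and
$$(d+1)c_{d+1}=(\beta-d)c_d-(d-1)c_{d-1}\qquad(d\ge1).$$
By induction, the first term on the right has valuation $\nu(c_d)+\nu(\beta)$, strictly less than that of the second. This proves the claims about $c_d$. It follows that $c_d$ is the unique term of least valuation in the sum defining $A(d,b)$.

(ii) By (i), $d=d'$. The sign is $+$, because $\nu(2)=0$. Suppose that $d\ge1$ and $b\ne b'$. Then
$$0=\sum_{s=1}^d\left(\binom bs-\binom{b'}s\right)c_{d-s}.\tag{7}$$
The term $s=1$ has valuation $\nu(b-b')+\nu(c_{d-1})$. Since $s!\binom bs$ is a polynomial in $b$ with integer coefficients, the $s$th term has valuation at least
$$\nu(b-b')-\nu(s!)+\nu(c_{d-1})+(s-1).$$
For $s\ge2$ this is strictly larger, because $\nu(s!)\le(s-1)/4$. This contradicts (7). $\square$

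**Proposition 8.** *For every $k\ge4$ and every $W$, we have $S(W)\ne0$. For $k=5$, the equality $S(W)=\pm S(W')$ implies $W=W'$.*

*Proof.* Suppose $S(W)=0$. By Lemma 7(i), $|J|=2$ and $\zeta=\pm A(d,b)/A(d',b')\in\mathbb Q(\omega)$. This forces $k=6$ and $\ell=2$. Since $\nu(\zeta)=0$, Lemma 7(i) gives $d=d'$ and $\nu(\zeta\mp1)>0$. This is impossible, because $\zeta-1$ and $\zeta+1$ have norms $1$ and $3$.

Now let $k=5$ and $S(W)=\pm S(W')$. Write $m',\theta',J'$ for the data of $W'$. The field $\mathbb Q(\omega,\zeta)$ has degree $4$ over $\mathbb Q(\omega)$, so any four of the fifth roots of unity are linearly independent over $\mathbb Q(\omega)$. Our equality involves at most four of them, and the coefficients in (6) are nonzero. Hence $J\equiv J'\pmod5$.

Changing $\theta'$ by a multiple of $10\pi/3$, with the corresponding cyclic shift of $m'$, we may assume $J=J'$. Then
$$A(-m_j,m_{j+1}-1)=\pm A(-m'_j,m'_{j+1}-1)\qquad(j\in J).$$
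If $|J|=2$, Lemma 7 shows that $m$ and $m'$ agree in two coordinates. If $J=\{j\}$, then $m_{j+1},m_{j+2}\ge1$, so $-m_j\ge1$, and Lemma 7(ii) again gives agreement in two coordinates. Both vectors have weight $1$, so $m=m'$. Thus $\theta\equiv\theta'\pmod{2\pi}$, and (5) gives $\theta=\theta'$. $\square$

**Proof of Theorem 1.** Take $k=5$ and choose $\lambda$ with $\lambda\gamma_5=\frac{\sqrt3}2(1+i\sqrt2)$. By Lemma 6, the triangle $f(\widehat W)$ has side length
$$\bigl|\operatorname{Re}S(W)-\sqrt2\,\operatorname{Im}S(W)\bigr|.\tag{8}$$
The real and imaginary parts of $S(W)$ lie in $\mathbb Q(e^{2\pi i/60})$. This field does not contain $\sqrt2$, since $\mathbb Q(\sqrt2)$ has conductor $8$. So (8) vanishes only if $S(W)=0$, and two such lengths agree only if $S(W)=\pm S(W')$. By Propositions 5 and 8, $\mathcal T_{5,\lambda}$ is a locally finite perfect tiling, with $N(R)\sim CR^{10/3}$. $\square$

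For example, the five white faces at the apex have $S=\zeta^j(\zeta-\zeta^2)$. Their tiles lie along one segment, with sides approximately $0.6540,\ 2.0360,\ 0.6043$ on one bank and $1.6625,\ 1.6318$ on the other.

## 5. The surface of a tiling, and infinite defect

From now on $\mathcal T$ is any locally finite unilateral tiling of the plane.

### The surface

Rotate $\mathcal T$ so that each segment $v$ lies on a line $\operatorname{Re}(\chi(v)p)=\psi(v)$ with $\chi(v)^3=1$. A *junction* is a group of three tile corners at one vertex that fill a half-disc bounded by a segment. A sixfold vertex has two junctions, one on each side of the uncut line. Every other vertex has one.

Each tile and each junction involves three segments, one of each colour. Take a white face for every tile and a black face for every junction, and label their vertices by these segments. Each tile corner lies between two segments. Glue the faces of its tile and its junction along the corresponding edge. Call the resulting complex $\Sigma$.

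A bounded segment $v$ becomes a vertex of degree $2k_v$. A ray becomes a vertex of infinite degree, and a full line becomes two such vertices.

The dual graph of $\Sigma$ has a locally finite drawing in the plane: put each junction slightly inside its middle tile and join it to the centres of its three tiles. The regions of this drawing correspond to the segments. A simple cycle encloses finitely many regions, and the boundary of each encircles one vertex of $\Sigma$. So every component of $\Sigma$ is simply connected.

All cone angles $2\pi k_v/3$ are at least $2\pi$. By the link condition, every component is a complete CAT(0) space [BH, Chapter II.5]. In particular, geodesics are unique and local geodesics are geodesics.

If all segments are bounded, $\Sigma$ is connected and is a coloured surface. The function $\psi$ is a solution, since the three lines of a junction are concurrent. Its realization map $f$ sends each $\widehat W$ onto the corresponding tile. This map is proper, and almost every point has exactly one preimage.

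### A length–area inequality

**Lemma 9.** *Let $0<s<s'$ and $L=\log(s'/s)$. For a tile $T$, let $\operatorname{osc}_T$ be the length of $\{\log|p|:p\in T\}\cap[\log s,\log s']$. There is an absolute constant $C$ such that, for all weights $w_T\ge0$,*
$$\sum_Tw_T\operatorname{osc}_T\le C\bigl(\sqrt L\,\|w\|_2+L\,\|w\|_\infty\bigr).$$

*Proof.* Suppose $T$ meets the circles of radii $r$ and $r'$ about $0$, where $r<r'\le er$. Shrink $T$ towards one of its points of modulus $(r+r')/2$. This gives a triangle of side $(r'-r)/2$ inside $T$ and between the circles. The integral of $|p|^{-2}$ over that triangle is at least $c\log^2(r'/r)$.

Cut the interval defining $\operatorname{osc}_T$ into $\lceil\operatorname{osc}_T\rceil$ equal parts, apply this estimate to each part, and sum over $T$. We get
$$\sum_T\min(\operatorname{osc}_T,\operatorname{osc}_T^2)\le C\int_{s\le|p|\le s'}|p|^{-2}\,dA=2\pi CL.$$
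Use Cauchy–Schwarz for the tiles with $\operatorname{osc}_T\le1$, and $w_T\le\|w\|_\infty$ for the others. $\square$

### Proof of Theorem 2(a) when $\kappa=\infty$

Take a component of $\Sigma$ with $\sum(k_v-3)=\infty$, and a vertex $o$ in it. At a vertex $v$, the directions that prolong the geodesic $[o,v]$ have angular measure at least $2\pi(k_v-3)/3$. So, for any $K$, we can choose a finite union $\Omega$ of bounded arcs of such directions with total measure $K$.

Shoot a straight ray at unit speed in each direction of $\Omega$. Each prolongs a geodesic from $o$. By uniqueness of geodesics, only countably many of these rays hit a further vertex, and we discard them. For the same reason, the remaining rays are disjoint except at their starting points.

A ray never re-enters a face. Unfolding it into $\Lambda$ shows that it enters $O(1)$ faces per unit time, and at least one white face in every time interval of length $4$. The tiles of consecutive white faces share a corner.

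The rays that cross a given edge at time at least $t$ have measure at most $\sqrt3/t$. Indeed, the crossing point depends injectively on the direction and moves with speed at least $t$.

Let $\Delta=2+\max\operatorname{dist}(o,v)$, the maximum being over the starting vertices. Two rays entering the same face do so at times differing by at most $\Delta$. So if some ray enters $W$ at a time $t\ge t_0:=2\Delta$, then the rays entering $W$ have total measure at most $11/t$.

Put $t_1=t_0+4N(R)+4$. Let $w_T$ be the measure of the rays that enter the white face of $T$ during $[t_0,t_1]$. With absolute constants,
$$\|w\|_\infty\le C,\qquad\|w\|_2^2=\int_\Omega\ \sum_{T\text{ entered during }[t_0,t_1]}w_T\ \le\ CK\log t_1.$$

The first tile that a ray enters during this period belongs to a finite set independent of $R$. Say these tiles lie in $\{|p|\le s\}$. Each ray enters more than $N(R)$ tiles during the period, so one of them lies in $\{|p|>R\}$. With $L=\log(R/s)$, Lemma 9 gives
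$$KL\le\sum_Tw_T\operatorname{osc}_T\le C\bigl(\sqrt{LK\log t_1}+L\bigr).$$
For $K\ge2C$ this yields $\log t_1\ge KL/(4C^2)$. Hence $\liminf\log N(R)/\log R\ge K/(4C^2)$, and $K$ is arbitrarily large. $\square$

## 6. Finite defect

### Interior regularity

**Lemma 10.** *Let $\psi$ be a real solution on a disc $B(x,r)$ in $\Lambda$, with $r$ large and $|\psi|\le M$. There are $a,b\in\mathbb C$, with $|a|\le CM/r$, such that for all vertices $v\in B(x,r/2)$,*
$$\psi(v)=\operatorname{Re}\bigl(\chi(v)(b+a(v-x))\bigr)+O\bigl(M(1+|v-x|)^2/r^2\bigr).\tag{9}$$
*On $B(x,r/3)$ the realization map satisfies*
$$f(y)=b+a(y-x)+O(M/r)+O\bigl(M(1+|y-x|)^2/r^2\bigr).\tag{10}$$
*The term $O(M/r)$ can be omitted when $y$ is a vertex.*

*Proof.* Let $u$ be the restriction of $\psi$ to one colour class, and put $\nabla_ju(v)=u(v+3\omega^j)-u(v)$. By (3), $\sum_j\nabla_ju=0$. For a smooth cutoff $\eta$ at scale $r$, this gives
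$$\frac12\sum_j\|\nabla_j(\eta u)\|_2^2=-\sum_j\sum_v\eta u\,(\nabla_j\eta)\,(u+\nabla_ju).$$
Here $\nabla_j\eta=O(r^{-1})$ and $\sum_j\nabla_j\eta=O(r^{-2})$. Also $\eta\nabla_ju=\nabla_j(\eta u)-u(\cdot+3\omega^j)\nabla_j\eta$. Cauchy–Schwarz now gives
$$\|\nabla_j(\eta u)\|_2\le Cr^{-1}\|u\|_{\ell^2(B(x,r))}.$$
Differences of $u$ also satisfy (3). Iteration and the discrete Sobolev inequality give $|\nabla^su|\le C_sMr^{-s}$ on $B(x,2r/3)$. By Taylor's formula, on the class of colour $c$ the function $\psi$ equals an affine function $\psi_c$ of slope $O(M/r)$, up to the error in (9).

The triple $(\psi_c)$ satisfies the equations of the black faces within distance $10$ of $x$, up to $O(M/r^2)$. We determine the affine triples that satisfy these equations exactly. Comparing faces that differ by a translation in $3\mathbb Z[\omega]$ shows that the three linear parts sum to zero. So
$$\psi_c(z)=\operatorname{Re}\bigl(c(az+a'\bar z)\bigr)+b_c$$
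for some $a,a'\in\mathbb C$ and real $b_c$. The equation of the black face with centre $n$ now reads $3\operatorname{Re}(\chi(n)a')+\sum_cb_c=0$. All three values of $\chi(n)$ occur, so $a'=0$ and $\sum_c b_c=0$.

The exact triples therefore have the form of the main term in (9). By finite-dimensional linear algebra, our triple is within $O(M/r^2)$ of one of them, in both slopes and values at $x$. This proves (9).

The realization map of the main term takes the value $b+a(n-x)+\bar a\chi(n)$ at a black centre $n$. The last summand averages to zero over the three black centres around a vertex. This proves (10). $\square$

**Compactness.** Consider a sequence of realization maps on flat domains rescaled by factors $r_n\to\infty$, and suppose it is locally uniformly bounded. Since $|\psi(v)|\le|f(v)|$, we may apply (10) about every point. So a subsequence converges locally uniformly, and its limit $\varphi$ is complex differentiable everywhere. Thus $\varphi$ is holomorphic. Also by (10), the rescaled coefficients $r_na_n$ at a given point converge to $\varphi'$ at that point.

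### Distortion

Now let $\kappa<\infty$, and fix $o\in\Sigma$. For $x$ far from $o$, put $\rho=\operatorname{dist}(o,x)/4$. The ball $B(x,3\rho)$ contains no cone point, so it is a copy of a disc in $\Lambda$. Put
$$M=\max_{B(x,2\rho)}|f-f(x)|,\qquad \delta=\max_{B(x,\rho)}|f-f(x)|>0.$$
Let $a$ be the coefficient given by Lemma 10 for $f-f(x)$ on $B(x,2\rho)$.

**Lemma 11.** *There are constants $c,C>0$ such that, for all $x$ sufficiently far from $o$,*
$$M\le C\delta,\qquad|a|\ge cM/\rho,\qquad|f(x)|\ge cM.$$

*Proof.* For the first inequality, translate the tiling so that $f(x)=0$. We may assume $L=\log(M/2\delta)>0$. By the definition of $f$, some vertex of $B(x,2\rho+3)$ has $|\psi|\ge M/2$. By the maximum principle, for each integer $t\in[2\rho+3,\,5\rho/2]$ there is a vertex $v_t$ with
$$t<|v_t-x|\le t+3,\qquad|f(v_t)|\ge M/2.$$

Join $v_t$ to $B(x,\rho)$ by following its circle about $x$ to the polar angle $t/\rho$, and then moving radially inward. Each point is within distance $5$ of only $O(1)$ of these paths. The image of a path joins $\{|p|\ge M/2\}$ to $\{|p|\le\delta\}$. It is covered by the tiles whose white centres are within distance $5$ of the path.

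Let $w_T$ count the paths within distance $5$ of the white centre of $T$. Then $\|w\|_\infty=O(1)$ and $\|w\|_2=O(\rho)$. Lemma 9 gives $\rho L\le C(\rho\sqrt L+L)$. So $L$ is bounded for large $\rho$, which proves $M\le C\delta$.

For the other two inequalities, take any sequence $x_n\to\infty$ and put
$$\varphi_n(y)=\frac{f(x_n+\rho_ny)-f(x_n)}{M_n},\qquad|y|<2.$$
A subsequence converges to a holomorphic function $\varphi$ with $\varphi(0)=0$. By the first inequality, $\varphi$ is not constant. Let $d$ be the order of its zero at $0$. For a small disc $U$ about $0$ and large $n$, the curve $\varphi_n(\partial U)$ winds $d$ times around every point of a fixed neighbourhood $V$ of $0$.

Since tiles do not overlap, the degree principle gives $d=1$. Therefore $\rho_na_n/M_n\to\varphi'(0)\ne0$.

Also $V\subset\varphi_n(U)$. As $f$ is proper, it has no zero in $B(x_n,2\rho_n)$ for large $n$. Hence $-f(x_n)/M_n\notin V$. So neither $\rho|a|/M$ nor $|f(x)|/M$ can tend to zero along a sequence $x_n\to\infty$. $\square$

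### Proof of Theorem 2(a) when $\kappa<\infty$

We use three classical results.

1. A complete, simply connected, noncompact surface with integrable curvature is conformally equivalent to $\mathbb C$ (Huber [H]).
2. Let $\Phi$ be holomorphic and zero-free outside a disc, with $\int|\Phi||d\xi|=\infty$ along every path tending to $\infty$. Then $\Phi$ has at most a pole at $\infty$ [O, Lemma 9.6].
3. Let $g$ be a quasiconformal homeomorphism between neighbourhoods of $\infty$, fixing $\infty$, whose Beltrami coefficient satisfies $\int|\mu|\,|\xi|^{-2}dA<\infty$. Then $g(\xi)/\xi$ has a finite nonzero limit at $\infty$ (Teichmüller–Wittich–Belinskii [LV, Theorem V.6.1]).

Apply the first result after smoothing the conformal factor at the finitely many cone points. It gives a conformal coordinate $\xi:\Sigma\to\mathbb C$. The flat cone metric has the form
$$|\Phi(\xi)|\prod_{k_v>3}|\xi-\xi(v)|^{(k_v-3)/3}\,|d\xi|,$$
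with $\Phi$ entire and zero-free. By completeness, the second result applies to $\xi^\kappa\Phi$. So $\Phi$ is a zero-free polynomial, hence constant. Therefore, at infinity,
$$\operatorname{dist}(o,x)\asymp|\xi(x)|^{1+\kappa/3},\qquad\operatorname{area}\{|\xi|\le R\}\sim C'R^{2+2\kappa/3}.\tag{11}$$

Let $g:\Sigma\to\mathbb C$ agree with $f$ at the vertices and be affine on each face. By Lemmas 10 and 11, at the vertices within distance $4$ of a far point $x$,
$$g(v)=\text{const}+a(v-x)+O(|a|/\rho),\qquad 0<|a|\le C|f(x)|/\rho.$$
So outside a compact set, $g$ is an orientation-preserving local homeomorphism. Its Beltrami coefficient is $O(1/\rho)$, which is $O(1/|\xi|)$ by (11).

The same lemmas give $g(x)-f(x)=O(|f(x)|/\rho)$. Hence $g/f\to1$, and $g$, like $f$, is proper of degree one. Every point of large modulus therefore has exactly one preimage under $g$. Thus $g$ is a quasiconformal homeomorphism near infinity, and the third result gives
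$$f\sim g\sim c\,\xi\qquad\text{for some }c\ne0.\tag{12}$$

Faces have bounded diameter in the coordinate $\xi$, and each face is adjacent to three faces of the opposite colour. So white faces occupy asymptotically half the area of $\{|\xi|\le R\}$. Now (11) and (12) give $N(R)\sim CR^{2+2\kappa/3}$. $\square$

## 7. Proof of Theorem 2(b) and (c)

By (11) and (12), for finite $\kappa$ we have
$$\max_{B(o,r)}|\psi|=O\bigl(r^{3/(3+\kappa)}\bigr).\tag{13}$$

**Defect $0$.** Here $\Sigma=\Lambda$. Let $r\to\infty$ in (9), with $M=O(r)$. This gives $\psi(v)=\operatorname{Re}(\chi(v)(b+av))$ for all $v$. Hence $h(W)=-3\operatorname{Re}(\chi(z)a)$ for the white face with centre $z$. So $a\neq0$, there are at most three sizes, and the tiling is invariant under the lattice $3a\,\mathbb Z[\omega]$.

**Defect $1$.** After a rotation of the tiling, which permutes the colours cyclically, we have $\Sigma=\Sigma_4$. Let $o$ be the apex. The rotation $\sigma$ of the cone by $4\pi/3$ is a colour-preserving involution. In the coordinate $\xi=z^{3/4}$ it is $\xi\mapsto-\xi$. Choose $p\in\mathbb C$ so that the $\sigma$-invariant solution
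$$u=\psi+\psi\circ\sigma-\operatorname{Re}(\chi p)$$
vanishes on one fixed black face. We claim that $u=0$.

Suppose not, and let $M(r)=\max_{B(o,r)}|u|$. By (13), $M(r)/r\to0$. Let $r_n$ maximize $M(r)/r$ over $r\ge n$. Then $M(tr_n)\le tM(r_n)$ for all $t\ge1$.

Take the realization maps of $u/M(r_n)$ and rescale the cone by $r_n$. A subsequence converges, locally uniformly away from the apex, to a $\sigma$-invariant holomorphic function $\varphi$ with $|\varphi|\le2\max(1,|z|)$. As a function of $\xi$, it extends to an even entire function of growth $O(|\xi|^{4/3})$. It is therefore a constant $q$.

It follows that $u/M(r_n)-\operatorname{Re}(\chi q)$ tends to zero uniformly on $r_n\le|z|\le2r_n$. By the maximum principle, it also does so on $B(o,r_n)$. Evaluating on the fixed black face gives $q=0$. This contradicts the definition of $M(r_n)$.

So $u=0$, which means $f\circ\sigma=p-f$. The tiling is symmetric about $p/2$. This proves (b).

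**Every finite defect occurs.** The periodic unilateral tilings of [PT, RW] have $N(R)\asymp R^2$, so they have $\kappa=0$. Let $k\ge4$. By Proposition 8, for all but countably many values of $\arg\lambda$, no triangle of $\mathcal T_{k,\lambda}$ is degenerate.

We may also assume that, for every vertex $v$ of $\Sigma_k$, the corners of the polygon around $v$ have distinct images. For $k_v=3$ this holds because any two of the images are the ends of a tile side. At the apex, the images have coordinates $\operatorname{Re}(\lambda\tau\zeta^j)$, $0\le j<k$, along $L_v$, for a fixed $\tau\ne0$. These are distinct for all but finitely many values of $\arg\lambda$.

The $k_v$ tile sides at $v$ thus form a closed walk on the line $L_v$ with at least three distinct vertices. Each of them overlaps, in positive length, another side of the walk that is a different interval. A side shared by two tiles cannot overlap any third tile's side in this way. So $\mathcal T_{k,\lambda}$ is unilateral. By Proposition 5 it has $N(R)\sim CR^{2k/3}$, and part (a) gives $\kappa=k-3$. This proves (c). $\square$
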